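\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ol}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\f}{\varphi}
\newcommand{\proj}{\mathbb P}
\newcommand{\pu}{\mathbb P^1}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Long extremal rays of Fano manifolds: the sharp bound and its border cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an extremal ray of a Fano manifold $X$ of Picard number $\rho_X$ and pseudoindex $i_X$. We show that $(\rho_X-1)(i_X-1)+l(R)\le\dim\Exc(R)+1$ and we find all the cases of equality, with no assumption on the type of $R$. They are fiber products of split projective bundles over a projective space. In particular this settles the case of small rays, left open by Andreatta and Occhetta. For fiber type and divisorial rays we also complete their classification in the next case, $i_X+l(R)=\dim\Exc(R)+1$.
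\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $X$ is a complex {\sf Fano manifold} of dimension $n>0$, that is, a smooth projective variety with $-K_X$ ample. The {\sf degree} of a curve or of a numerical class is always the anticanonical one, $\deg C=-K_X\cdot C$. The least degree of a rational curve is the {\sf pseudoindex} $i_X$.

The generalized Mukai conjecture \cite{BCDD} compares $i_X$ with the Picard number: $\rho_X(i_X-1)\le n$, and equality characterizes $(\proj^{i_X-1})^{\rho_X}$. It was recently proved in \cite{OAI} by means of quantum cohomology. From that proof Li \cite{Li} deduced the classification, predicted by Fujita \cite{Fu}, of the manifolds which miss the bound by one.

These results do not involve the individual extremal rays. Given a ray $R$, let $\f_R$ be its contraction, $\Exc(R)$ its exceptional locus and $l(R)$ its {\sf length}, the least degree of a rational curve in $R$. Andreatta and Occhetta \cite{AO} showed that, if $\rho_X\ge2$,
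\begin{equation}\label{old}
i_X+l(R)\le\dim\Exc(R)+2,
\end{equation}
and they classified the cases of equality when $R$ is of fiber type or divisorial \cite[Theorem 1.1]{AO}. For small rays they needed the index in place of the pseudoindex \cite[Theorem 1.2]{AO}, and they left the general case open. A small ray forces $2i_X\le n$ in (\ref{old}); the extreme case $2i_X=n$ is covered by Watanabe \cite{Wa2}.

We prove a sharp form of (\ref{old}) for every Picard number and classify its border cases for rays of every type. Set
$$\lambda(R)=\min\sum_{t=1}^{\rho_X-1}(\deg C_t-1),$$
where $C_1,\dots,C_{\rho_X-1}$ are rational curves whose classes, together with a generator of $R$, form a basis of $N_1(X)$. Projectivizations are in the sense of Grothendieck.

\begin{theorem}\label{main}
For every extremal ray $R$ of a Fano manifold $X$,
$$(\rho_X-1)(i_X-1)+l(R)\ \le\ \lambda(R)+l(R)\ \le\ \dim\Exc(R)+1.\eqno{(*)}$$
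The second inequality is an equality if and only if
$$X\simeq\proj(\E_1)\times_{\proj^k}\dots\times_{\proj^k}\proj(\E_{\rho_X-1}),\qquad \E_t=\Ol_{\proj^k}^{\oplus a_t}\oplus\Ol_{\proj^k}(1)^{\oplus b_t},$$
with $k\ge1$, $a_t\ge1$, $a_t+b_t\ge2$ and $s:=\sum b_t\le k$, and $R$ is spanned by a line in a section defined by surjections $\E_t\to\Ol$. In this case $l(R)=k+1-s$, and $\Exc(R)\simeq\proj^k\times\prod\proj^{a_t-1}$ has codimension $s$.

Both inequalities are equalities if and only if, in addition, the ranks $a_t+b_t$ have a common value not exceeding $k+1-s$.
\end{theorem}

For $\rho_X=1$ the empty fiber product is $\proj^k$. Since $l(R)\ge i_X$, the statement contains the main theorem of \cite{OAI}. It also answers the question on small rays:

\begin{corollary}\label{equal}
Let $\rho_X\ge2$ and let $R$ be an extremal ray of any type, with $\Exc(R)$ of codimension $s$. Then $i_X+l(R)=\dim\Exc(R)+2$ if and only if
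$$X\simeq\proj_{\proj^k}\big(\Ol^{\oplus i-s}\oplus\Ol(1)^{\oplus s}\big),\qquad i\ge2,\quad 0\le s<i,\quad k\ge i+s-1,$$
with $R$ as in theorem \ref{main}. Here $i=i_X$.
\end{corollary}

We then turn to the case in which (\ref{old}) is missed by one. For fiber type and divisorial rays, \cite[Theorems 5.1 and 1.3]{AO} describe the cone of curves, and classify $X$ when $\rho_X=3$ or $\f_R$ is a smooth blow-up.

\begin{theorem}\label{next}
Let $X$ be a Fano manifold with $n\ge3$, $\rho_X\ge2$ and $i_X=i$. Let $R$ be an extremal ray, with $\Exc(R)$ of codimension $s$, such that
$$i+l(R)=\dim\Exc(R)+1.$$
Then one of the following holds.
\begin{enumerate}
\item[a)] $X\simeq\proj_{\Q^k}(\Ol^{\oplus i-s}\oplus\Ol(1)^{\oplus s})$, with $0\le s<i$ and $k\ge\max\{3,i+s\}$.
\item[b)] $X\simeq\proj_{\proj^k}(\Ol^{\oplus i-s}\oplus\Ol(1)^{\oplus s-1}\oplus\Ol(2))$, with $1\le s<i$ and $k\ge i+s$.
\item[c)] $n\ge2i-1$ and $\f_R$ is the projection onto $\Q^i$ or $\proj^i$ of one of
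$$\Q^i\times\proj^{n-i},\quad \proj^i\times\proj^{i-1},\quad \proj_{\proj^i}(\Ol^{\oplus n-i}\oplus\Ol(1)),\quad \proj_{\proj^i}(\Ol^{\oplus n-2i+1}\oplus T_{\proj^i}(-1)).$$
\item[d)] $\f_R$ is a smooth blow-up, and $X$ is in the list of \cite[Theorem 1.3]{AO}.
\item[e)] $X\simeq\proj(\Ol\oplus\Ol(1))\times_{\proj^{n-2}}\proj(\Ol\oplus\Ol(1))$, with $n\ge5$.
\item[f)] $R$ is small, $\rho_X=2$, and every nontrivial fiber of $\f_R$ has pure dimension $n-i$.
\end{enumerate}
\end{theorem}

Here $\Q^k$ is the smooth quadric. The classification is thus complete for fiber type and divisorial rays; for $2i=n+1$ it was known \cite{Wa1}. For small rays it is not complete: case f) occurs (example \ref{ex}), and we have not been able to list its members.

The proof of $(*)$ is a bend and break argument. We degenerate curves joining a very general point to a fiber of $\f_R$, one node at a time, until the pieces which break off span the relevant part of $N_1(X)$. For a point in place of the fiber, and $i_X\ge2$, the existence of independent classes with $\sum(\deg\gamma_t-1)\le n$ is the central result of \cite{OAI}. The map to a weighted projective space which controls our degenerations, and the dimension count of lemma \ref{dim}, are two-pointed versions of those in \cite[\S3]{OAI}; see also \cite{MM}. Lemma \ref{relation} is a case of the divisor relation of Lee and Pandharipande \cite{LP}. We use no virtual classes, so we obtain actual chains of curves starting on the fiber, and these lead to the classification. The use of minimal sections in the last section comes from the proof of \cite[Theorem 1.2]{AO}.

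\section{Background material}

We follow the notation of \cite{Ko}. For a closed subset $S\subset X$, we denote by $N_1(S)\subset N_1(X)$ the span of the classes of the curves in $S$. Recall that $X$ is rationally connected and simply connected, and that $N_1(X)$ is spanned by rational curves.

\subsection{Fano-Mori contractions}

If $F$ is an irreducible component of a nontrivial fiber of $\f_R$, the {\sf fiber locus inequality} \cite[Theorem 1.1]{Wi} reads
\begin{equation}\label{fl}
\dim F\ge l(R)+\codim\Exc(R)-1.
\end{equation}

\begin{theorem}\label{known}
Let $Z$ be a Fano manifold of dimension $k$ and $R$ an extremal ray of $X$.
\begin{enumerate}
\item[(a)] \cite[Corollary 0.4]{CMS} If all rational curves through a general point of $Z$ have degree at least $k+1$, then $Z\simeq\proj^k$.
\item[(b)] \cite[Theorem 1.3]{DH} If $i_Z\ge k$, then $Z\simeq\proj^k$ or $Z\simeq\Q^k$.
\item[(c)] \cite[Theorem 1.3]{HN} If $R$ is of fiber type and all fibers of $\f_R$ have dimension $l(R)-1$, then $\f_R$ is a projective bundle. Its base is then Fano \cite[Corollary 2.9]{KMM}.
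\item[(d)] \cite[Theorem 5.1]{AO1} If $R$ is divisorial and all nontrivial fibers of $\f_R$ have dimension $l(R)$, then $\f_R$ is the blow-up of a smooth variety along a smooth subvariety.
\end{enumerate}
\end{theorem}

\subsection{Families of rational curves}

A {\sf family} $V$ is an irreducible component of $\mathrm{RatCurves}^n(X)$; it is {\sf unsplit} if it is proper. We write $\loc(V)$, $\loc(V_x)$ and $\loc(V)_S$ for the union of all its curves, of those through $x$, and of those meeting $S$. If a class is not a sum of two or more classes of rational curves, then the rational curves in that class form finitely many unsplit families.

\begin{proposition}\label{unsplit}
Let $V$ be an unsplit family.
\begin{enumerate}
\item[(a)] \cite[IV.2.6]{Ko} $\dim\loc(V)+\dim\loc(V_x)\ge n+\deg V-1$ for every $x\in\loc(V)$.
\item[(b)] \cite[II.4.19]{Ko}, \cite[\S2.3]{AO} For $S$ closed, $N_1(\loc(V)_S)\subset N_1(S)+\R[V]$.
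\item[(c)] \cite[IV.4.16, IV.3.13]{Ko} If $\loc(V)=X$, there is a proper fibration on a dense open subset of $X$ whose fibers $G$ are equivalence classes for the relation generated by the curves of $V$. They satisfy $N_1(G)=\R[V]$.
\end{enumerate}
\end{proposition}

Every rational curve through a very general point $x\in X$ is free \cite[II.3.11]{Ko}. Hence $\Hom(\pu,X;\infty\mapsto x)$ has dimension $\deg h$ at each of its points $h$, the constant map included.

\subsection{Projective bundles}\label{bundles}

Projective bundles are meant to be locally trivial in the analytic topology, with fibers of positive dimension. Over a quadric or a product of projective spaces they are projectivizations of vector bundles.

Let $X=P_1\times_Z\dots\times_ZP_r$ be a fiber product of projective bundles, and let $\ell_t$ be a line in the $t$-th factor of a fiber. For a nonconstant map $f:\pu\to Z$ let $X_f=\pu\times_ZX$, and write
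$$f^*P_t=\proj\big(\textstyle\bigoplus_j\Ol(\alpha_{tj})\big),\qquad \min_j\alpha_{tj}=0.$$
The tautological classes $\xi_t$ on $X_f$ are base point free. The irreducible curves on which all of them vanish are sections, called {\sf minimal sections}. These are pairwise disjoint, and their union has codimension $\#\{(t,j):\alpha_{tj}>0\}$ in $X_f$. The degree in $X$ of a minimal section $\Gamma$ is
\begin{equation}\label{minsec}
\deg\Gamma=\deg f-\textstyle\sum_{t,j}\alpha_{tj},\qquad\text{where } \deg f=-K_Z\cdot f_*[\pu].
\end{equation}

\begin{proposition}\label{uniform}
Let $\E$ be a vector bundle of rank $m$ on $Z$.
\begin{enumerate}
\item[(a)] \cite[I.3.2.1]{OSS}, \cite[Proposition 1.2]{AW} If $Z$ is a quadric or a product of projective spaces and $\E$ is trivial on every line, then $\E$ is trivial.
\item[(b)] \cite[I.3.2.3]{OSS} If $Z=\proj^k$, $m<k$ and $\E$ has the same splitting type on all lines, then $\E$ is a sum of line bundles.
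\item[(c)] \cite[Proposition IV.2.2]{El} If $Z=\proj^k$ and $\E$ has type $(0,\dots,0,1)$ on all lines, then $\E$ is $\Ol^{\oplus m-1}\oplus\Ol(1)$ or $\Ol^{\oplus m-k}\oplus T_{\proj^k}(-1)$.
\end{enumerate}
\end{proposition}

For a product, (a) follows from the case of $\proj^k$: the bundle descends along a projection, and one argues by induction.

\section{Some technical results}

\begin{lemma}\label{dense}
Let $x\ne y$ be points of $X$. The classes of the maps $f:\pu\to X$ with $f(\infty)=x$ and $f(0)=y$ are Zariski dense in $N_1(X)$.
\end{lemma}

{\bf Proof.}\quad Any rational curve, after very free teeth are attached to it, can be smoothed to a free curve \cite[Proposition 2.4]{TZ}. So, as noted in \cite[\S3]{OAI}, there is a basis $\beta_1,\dots,\beta_{\rho_X}$ of $N_1(X)$ consisting of classes of free curves.

Take a very free map $f_0$ with $f_0(\infty)=x$ and $f_0(0)=y$ \cite[IV.3.9]{Ko}. After composing with $u\mapsto u^2$, the bundle $f_0^*T_X(-2)$ is globally generated. We can thus move $f_0$, keeping the two points, so that free curves of each class $\beta_j$ pass through the general point of its image. Attach $m_j\ge0$ of them for each $j$. The resulting comb $g$ has $H^1(g^*T_X(-0-\infty))=0$, so it can be smoothed keeping the two points \cite[II.7.6]{Ko}. Hence all the classes $[f_0]+\sum m_j\beta_j$ occur.\qed

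\medskip
Now fix an irreducible subvariety $F\subsetneq X$, a very general point $x\in X$ and a class $\beta\ne0$. Let $M$ be the projective variety, possibly reducible, of the stable maps $(C,p,q,f)$ of genus zero and class $\beta$ such that $f(p)=x$ and $f(q)\in F$ (see \cite{FP}).

Let $C_0\ni p,\ C_1,\dots,\ C_m\ni q$ be the components of $C$ along the path from $p$ to $q$. Cutting $C$ at the $m$ {\sf separating nodes} $C_{j-1}\cap C_j$ we obtain connected curves $A_j\supset C_j$. Let $\gamma_j=f_*[A_j]$; these classes are nonzero by stability. We call $(\gamma_0,\dots,\gamma_m)$ the {\sf type} of the map. The number $m$ is upper semicontinuous on $M$, and a specialization which preserves $m$ preserves the type. The type of an irreducible closed subset of $M$ is that of its general member.

Embed $X$ in $\proj^N$ so that $x=(1:0:\dots:0)$, and let $\delta=\Ol(1)\cdot\beta$. Choose a coordinate $u$ on $C_0$ with $u(p)=\infty$ and with $u=0$ at the point of $C_0$ nearest to $q$. It is unique up to a scalar. Write $f|_{C_0}=(g_0:\dots:g_N)$ with coprime polynomials and $g_0$ monic. The rest of $C$ consists of trees, attached at points $u_a\in C_0$ and of $\Ol(1)$-degrees $\delta_a>0$. Put
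$$Q_j=g_j\cdot\textstyle\prod_a(u-u_a)^{\delta_a}.$$
Then $Q_0$ is monic of degree $\delta$, and the other $Q_j$ have smaller degree. By stability $(Q_0,\dots,Q_N)\ne(u^\delta,0,\dots,0)$. Giving weight $w$ to the coefficients of $u^{\delta-w}$, for $1\le w\le\delta$, we obtain a map to a weighted projective space
$$\pi:M\longrightarrow\mathbb W.$$

This map is a morphism. Indeed, in a family, the line bundle $\Ol(p)$ contracts the curve onto a $\pu$-bundle on which $p$ and $q$ give disjoint sections. So $u$ exists locally on the base, and $(Q_j)$ is the image of $(u,f):C\to\pu\times\proj^N$ under Givental's morphism to the space of tuples of polynomials \cite[Lemma 2.6]{LLY}. The coefficients of weight $w$ are sections of $L^{\otimes w}$, where $L$ is the cotangent line at $p$.

\begin{lemma}\label{dim}
If $B\subset M$ is an irreducible closed subset of type $(\gamma_0,\dots,\gamma_m)$, then $\dim\pi(B)\le\deg\gamma_0-1$. If equality holds and $m\ge1$, then $x$ lies in the closure of the set of points $f(C_0\cap C_1)$ given by general members of $B$.
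\end{lemma}

{\bf Proof.}\quad Consider the general members of $B$, with all the admissible coordinates $u$. Their tuples $(Q_j)$ fill a dense subset of the affine cone over $\pi(B)$. Up to discrete data, a tuple is determined by $h=f|_{C_0}\in\Hom(\pu,X;\infty\mapsto x)$ and by the nonzero points $u_a$. The map $h$ depends on at most $\deg h$ parameters. The trees attached at nonzero points lie in $A_0$ and have positive degree, so there are at most $\deg\gamma_0-\deg h$ of them. Hence $\dim\pi(B)+1\le\deg\gamma_0$.

If equality holds, the maps $h$ are dense in a component of $\Hom(\pu,X;\infty\mapsto x)$. This component is stable under translations of $u$. So the closure of the set of points $h(0)$ contains the whole image of each $h$, and in particular $h(\infty)=x$.\qed

\begin{lemma}\label{relation}
Let $S\subset M$ be a complete irreducible curve whose members all have type $(\gamma_0,\dots,\gamma_m)$. If $\pi$ is not constant on $S$, then $\gamma_0\in N_1(F)+\langle\gamma_1,\dots,\gamma_m\rangle$.
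\end{lemma}

{\bf Proof.}\quad After a finite base change, $S$ is smooth and carries a family of stable maps. The point $p$, the separating nodes and the point $q$ define sections $\sigma_0,\dots,\sigma_{m+1}$. Cut the family along the nodes, and let $\mathcal A_j\to S$ be the family of the curves $A_j$.

In each fiber of $\mathcal A_j$ the disjoint sections $\sigma_j$ and $\sigma_{j+1}$ meet the same component. Thus $\Ol(\sigma_{j+1}-\sigma_j)$ is trivial on all fibers, and it is the pull-back of a line bundle on $S$. The degree of this line bundle is $w_j=-\sigma_j^2$, computed on $\mathcal A_j$. Pushing forward to $X$ we get $f_*\sigma_{j+1}-f_*\sigma_j\equiv w_j\gamma_j$, and summing over $j$,
$$f_*\sigma_{m+1}-f_*\sigma_0\equiv w_0\gamma_0+\dots+w_m\gamma_m.$$
The left hand side lies in $N_1(F)$, since $f(\sigma_0)=x$ and $f(\sigma_{m+1})\subset F$. Finally $w_0=\deg L$ is positive, because the nonconstant map $\pi|_S$ is given by sections of powers of $L$.\qed

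\medskip
The next lemma uses limits in the Chow variety, as in \cite{BCD}.

\begin{lemma}\label{bundle}
Let $V$ be an unsplit family of degree $d$ such that every rational curve numerically proportional to $V$ has degree at least $d$. Suppose that $X=\loc(V)_W$, where $W$ is an irreducible subvariety with $[V]\notin N_1(W)$. Then $[V]$ spans an extremal ray whose contraction is a $\proj^{d-1}$-bundle.
\end{lemma}

{\bf Proof.}\quad Along free curves, the evaluation map of the universal family over $V$ is smooth of relative dimension $d-2$. So the free curves of $V$ which meet $W$ depend on at most $\dim W+d-2$ parameters. They pass through very general points, hence $\dim W\ge n-d+1$. Since $X$ is smooth, it follows that
\begin{equation}\label{small}
\dim G\le d-1\quad\text{if $G$ is irreducible, $G\cap W\ne\emptyset$ and $N_1(G)\subset\R[V]$,}
\end{equation}
because $G\cap W$ is then finite.

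This applies to a general fiber $G$ of the fibration in proposition \ref{unsplit} (c). For every $y\in G$ we have $\loc(V_y)\subset G$ and $\dim\loc(V_y)\ge d-1$. Hence $G=\loc(V_y)$ has dimension $d-1$.

Let $Z$ be the normalization of the closure in $\mathrm{Chow}(X)$ of the set of general fibers. Let $\mathcal G\subset Z\times X$ be the support of the universal cycle, with fibers $G_z$. Since $V$ is proper, two properties pass from the general fiber to every $G_z$: it meets $W$, and any two of its points lie on a curve of $V$ contained in it. In particular $G_z$ is irreducible, and $G_z\subset\loc(V_y)$ for each $y\in G_z$. So a general point of $X$ lies on only one $G_z$, and $\mathcal G\to X$ is birational.

Suppose that the $G_z$ parametrized by some irreducible curve in $Z$ have a common point $y$. Their union is irreducible of dimension $d$, meets $W$ and lies in $\loc(V_y)$. This contradicts (\ref{small}). Thus $\mathcal G\to X$ is also finite, hence an isomorphism. The resulting morphism $X\to Z$ is the contraction of the ray spanned by $[V]$. This ray has length $d$ and all fibers have dimension $d-1$, so theorem \ref{known} (c) applies.\qed

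\section{A bound on the length}

For a subvariety $F\subset X$, let $\lambda(F)$ be the minimum of $\sum(\deg C_t-1)$ over the sets of rational curves $C_t$ whose classes form a basis of $N_1(X)/N_1(F)$. The minimum is unchanged if we allow all finite collections of rational curves which span this quotient.

\begin{proposition}\label{chain}
If $F\subsetneq X$ is an irreducible subvariety of codimension $c$, then $\lambda(F)\le c$. If equality holds, then $X$ has an extremal ray not contained in $N_1(F)$ whose contraction is a projective bundle.
\end{proposition}

{\bf Proof.}\quad Fix a very general point $x$. Let $\Sigma$ be the finite set consisting of $0$ and of the classes of integral effective $1$-cycles of degree at most $c+1$. By lemma \ref{dense} there is a map $f:\pu\to X$ with $f(\infty)=x$ and $f(0)\in F$ whose class $\beta$ avoids all the proper affine subspaces of the form
\begin{equation}\label{avoid}
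\gamma+N_1(F)+\langle\Sigma'\rangle,\qquad\gamma\in\Sigma,\quad\Sigma'\subset\Sigma.
\end{equation}
Let $M$ and $\pi$ be as in the previous section. Call an irreducible closed subset $B\subset M$, of type $(\gamma_0,\dots,\gamma_m)$, {\sf large} if
\begin{equation}\label{large}
\dim\pi(B)\ge\deg\beta-c-1-m.
\end{equation}

\medskip
{\bf Step 1}\quad Choice of a large subset.

\medskip
The maps with $\infty\mapsto x$ and $0\mapsto F$ form a space of dimension at least $\deg\beta-c$ at $f$, and each of them is determined by its tuple $(Q_j)$. So there is a large subset with $m=0$. Since always $m<\deg\beta$, we can choose a large subset $B$ with $m$ maximal. Comparing (\ref{large}) with lemma \ref{dim} we get
\begin{equation}\label{sum}
\sum_{j=1}^m(\deg\gamma_j-1)\le c.
\end{equation}
In particular $\gamma_1,\dots,\gamma_m\in\Sigma$.

\medskip
{\bf Step 2}\quad The subspace $\Lambda=N_1(F)+\langle\gamma_1,\dots,\gamma_m\rangle$ is the whole of $N_1(X)$.

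\medskip
Suppose not. We have $\beta\in\gamma_0+\Lambda$, so (\ref{avoid}) gives $\gamma_0\notin\Lambda$ and $\deg\gamma_0\ge c+2$. Since $\deg\beta-m\ge\deg\gamma_0$, inequality (\ref{large}) yields $\dim\pi(B)\ge1$.

Let $B'\subset B$ be the closed subset of the maps with more than $m$ separating nodes. By maximality no component $B''$ of $B'$ is large, so
$$\dim\pi(B'')\le\deg\beta-c-2-(m+1)\le\dim\pi(B)-2.$$
Hence $\pi(B)$ contains a complete irreducible curve disjoint from $\pi(B')$. Take an irreducible curve $S\subset B$ mapping onto it. All members of $S$ have the type of $B$, so $\gamma_0\in\Lambda$ by lemma \ref{relation}, a contradiction.

Now write each $\gamma_j$, $j\ge1$, in any way as a sum of classes of rational curves, using $m'\ge m$ summands in all. These curves span $N_1(X)/N_1(F)$, so by (\ref{sum})
\begin{equation}\label{count}
\lambda(F)\le\sum_{j=1}^m\deg\gamma_j-m'\le c-(m'-m)\le c.
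\end{equation}

\medskip
{\bf Step 3}\quad The case $\lambda(F)=c$.

\medskip
Now $m\ge1$, and (\ref{sum}) is an equality. So equality holds in lemma \ref{dim} as well. By (\ref{count}), no $\gamma_j$ with $j\ge1$ is a sum of two or more classes of rational curves. Therefore $f(A_j)$ is a rational curve of class $\gamma_j$, and the rational curves of this class form finitely many unsplit families.

Set $L_{m+1}=F$, and for $j=m,\dots,1$ let $L_j$ be the union of the rational curves of class $\gamma_j$ which meet $L_{j+1}$. These sets are closed, and $f(C_0\cap C_1)\in L_1$ for the general member of $B$. By lemma \ref{dim}, $x\in L_1$. Only countably many closed sets arise from $F$ in this way, and we may assume that $x$ was chosen outside the proper ones. Hence $L_1=X$. It follows that $X=\loc(V)_W$ for a family $V$ of class $\gamma_1$ and a component $W$ of $L_2$.

The family $V$ covers $X$, so $d=\deg\gamma_1\ge2$. If $\gamma_1$ belonged to $\Lambda'=N_1(F)+\langle\gamma_2,\dots,\gamma_m\rangle$, we could omit it from (\ref{count}) and obtain $\lambda(F)<c$. So $\gamma_1\notin\Lambda'$, while $N_1(W)\subset\Lambda'$ by proposition \ref{unsplit} (b). Likewise, any rational curve proportional to $\gamma_1$ can replace it in (\ref{count}), and so has degree at least $d$. We conclude by lemma \ref{bundle}.\qed

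\bigskip
{\bf Proof of inequality $(*)$.}\quad The first inequality is clear. For the second, let $F$ be a component of a nontrivial fiber of $\f_R$. Then $N_1(F)$ is the line spanned by $R$, so $\lambda(F)=\lambda(R)$. By proposition \ref{chain}, whose inequality is trivial for $F=X$, and by (\ref{fl}),
\begin{equation}\label{proof}
\lambda(R)\le n-\dim F\le\dim\Exc(R)+1-l(R).
\end{equation}
\qed

\section{The border cases}

\begin{proposition}\label{tower}
Let $F\subset X$ be an irreducible subvariety with $\dim N_1(F)=1$ and $\lambda(F)=\codim F$. Then $X$ is a fiber product of $r=\rho_X-1$ projective bundles over a Fano manifold $Z$ with $\rho_Z=1$, and $F\to Z$ is finite and surjective.
\end{proposition}

{\bf Proof.}\quad We use induction on $r$. If $F=X$, which is the case when $r=0$, we take $Z=X$. Otherwise let $\psi:X\to X'$ be the $\proj^{d-1}$-bundle given by proposition \ref{chain}, and let $\ell$ be a line in a fiber. The variety $X'$ is Fano. Since $[\ell]\notin N_1(F)$, the map $F\to F'=\psi(F)$ is finite. Thus $\dim N_1(F')=1$ and $\codim F'=\codim F-(d-1)$.

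Take rational curves $C_1,\dots,C_{r-1}$ in $X'$ giving a basis of $N_1(X')/N_1(F')$, and minimal sections $\Gamma_t$ of $\psi$ over their normalizations. Together with $\ell$, the $\Gamma_t$ give a basis of $N_1(X)/N_1(F)$. Hence, by (\ref{minsec}),
\begin{equation}\label{lift}
\codim F'=\lambda(F)-(d-1)\le\sum(\deg\Gamma_t-1)\le\sum(\deg C_t-1).
\end{equation}
With proposition \ref{chain}, this shows that $\lambda(F')=\codim F'$. By induction $X'$ is a fiber product of $r-1$ projective bundles over some $Z$, and $F'\to Z$ is finite and surjective.

Now choose as the $C_t$ arbitrary lines in the $r-1$ factors of a fiber of $X'\to Z$. They form a basis of $N_1(X')/N_1(F')$, and $\sum(\deg C_t-1)=\dim X'-\dim Z=\codim F'$. So (\ref{lift}) consists of equalities, and by (\ref{minsec}) the bundle $\psi$ is trivial over all such lines. By proposition \ref{uniform} (a), every fiber of $X\to Z$ is a product of $r$ projective spaces.

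By the theorem of Fischer and Grauert, $X\to Z$ is locally trivial in the analytic topology. As $Z$ is simply connected, the structure group reduces to its identity component, which is a product of projective linear groups. This gives the required decomposition.\qed

\medskip
In the next two lemmas $F$ is a component of a nontrivial fiber of $\f_R$ with $\lambda(F)=\codim F$, and
$$p:X=P_1\times_Z\dots\times_ZP_r\longrightarrow Z$$
is given by proposition \ref{tower}. We put $k=\dim Z=\dim F$ and $s=\codim\Exc(R)$, and we use the notation of \ref{bundles}. Note that $p$ contracts no curve of $R$.

\begin{lemma}\label{sections}
Let $f:\pu\to Z$ be nonconstant. The irreducible curves of $X_f$ whose class in $X$ lies in $R$ are exactly the minimal sections $\Gamma$. If $f$ passes through a general point of $Z$, then
$$\deg f\ge\deg\Gamma+s\ge l(R)+s.$$
\end{lemma}

{\bf Proof.}\quad An irreducible curve $D\subset X_f$ of degree $b\ge0$ over $\pu$ is numerically equivalent to $b\Gamma+\sum(\xi_t\cdot D)\ell_t$, and all the coefficients are nonnegative. Suppose that its class lies in $R$. As $R$ is extremal and contains no $\ell_t$, we get $\xi_t\cdot D=0$ for all $t$, so $D$ is a minimal section. The preimage of $F$ contains such a curve, and all minimal sections have the same class. This proves the first assertion.

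In the fiber of $p$ over a general point, $\Exc(R)$ has codimension at least $s$. It contains the minimal sections, so at least $s$ of the $\alpha_{tj}$ are positive. Now use (\ref{minsec}).\qed

\begin{lemma}\label{kernel}
Suppose that $Z$ is $\proj^k$, or $\Q^k$ with $k\ge3$, and let $\kappa$ be the degree of a line of $Z$. Then we can write $P_t=\proj(\E_t)$, where the tautological class of $\E_t$ vanishes on $R$ and there are exact sequences
$$0\to\K_t\to\E_t\to\Ol^{\oplus a_t}\to0,\qquad a_t=h^0(\E_t^*)\ge1,\qquad \textstyle\sum_tc_1(\K_t)=\kappa-l(R).$$
The subvariety $Y=Z\times\prod\proj^{a_t-1}\subset\Exc(R)$ defined by these quotients has the following properties.
\begin{enumerate}
\item[(a)] Let $G$ be an irreducible subvariety of a fiber of $\f_R$, such that $\Delta=p(G)$ is $Z$ or a linear subspace of positive dimension. Then $G$ is the section over $\Delta$ defined by surjections $\E_t|_\Delta\to\Ol_\Delta$. In particular, if $\dim G=k$ then $G\subset Y$.
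\item[(b)] A minimal section over a line is either contained in $Y$ or disjoint from it. All minimal sections over a given line lie in $Y$ if and only if every $\K_t$ is ample (or zero) on that line.
\end{enumerate}
\end{lemma}

{\bf Proof.}\quad The minimal sections over lines lie in $R$ and have degree one on $p^*\Ol(1)$. So they are numerically equivalent, and their degree is $l(R)$. Twist each $\E_t$ so that its tautological class vanishes on them. Then on every line the smallest summand of $\E_t$ is $\Ol$, and (\ref{minsec}) gives $\sum c_1(\E_t)=\kappa-l(R)$.

A section of $\E_t^*$ which vanishes at a point vanishes on every line through that point, and hence everywhere. So $\E_t\to\Ol^{\oplus a_t}$ is surjective.

Let $G$ be as in (a). It is finite over the smooth variety $\Delta$, so the preimage in $G$ of a line has pure dimension one. By lemma \ref{sections} this preimage is a disjoint union of minimal sections. Thus the number of points in the fibers of $G\to\Delta$ is constant along lines, hence constant. It follows that the normalization of $G$ is \'etale over $\Delta$. As $\Delta$ is simply connected, $G\to\Delta$ is an isomorphism. The corresponding quotient line bundles of the $\E_t|_\Delta$ have degree zero, so they are trivial. Taking $G=F$ we get $a_t\ge1$.

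Finally, on a line we have $\E_t\simeq\K_t\oplus\Ol^{\oplus a_t}$, and the part of $Y$ over the line is a union of minimal sections. This gives (b).\qed

\bigskip
{\bf Proof of \ref{main}.}\quad Assume that $\lambda(R)+l(R)=\dim\Exc(R)+1$. By (\ref{proof}), every component $F$ of a nontrivial fiber of $\f_R$ satisfies $\lambda(F)=\codim F$ and has dimension $k=l(R)+s-1$. Apply proposition \ref{tower} to one of them. By lemma \ref{sections}, the rational curves through a general point of $Z$ have degree at least $k+1$. So $Z\simeq\proj^k$ by theorem \ref{known} (a).

By lemma \ref{kernel} (a), all components of nontrivial fibers lie in $Y$, so $\Exc(R)=Y$. Hence
$$\textstyle\sum\rk\K_t=s=k+1-l(R)=\sum c_1(\K_t).$$
By lemma \ref{kernel} (b), each $\K_t$ is ample on every line, so its splitting type is $(1,\dots,1)$. Thus $\K_t\simeq\Ol(1)^{\oplus b_t}$ by proposition \ref{uniform} (a). Since $H^1(\Ol(1))=0$, we get $\E_t\simeq\Ol^{\oplus a_t}\oplus\Ol(1)^{\oplus b_t}$. Moreover $s\le k$, because $l(R)\ge1$.

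\medskip
Conversely, let $X$ be a fiber product as in the statement. Let $H$ be the pull-back of $\Ol_{\proj^k}(1)$, let $\xi_t$ be the tautological classes, and let $\Gamma$ be a line in a section defined by surjections $\E_t\to\Ol$. The nef classes $H,\xi_1,\dots,\xi_r$ form the basis dual to $\Gamma,\ell_1,\dots,\ell_r$, and
$$-K_X=(k+1-s)H+\textstyle\sum(a_t+b_t)\xi_t.$$
So $X$ is Fano, $\Gamma$ spans an extremal ray $R$ of length $k+1-s$, and $i_X$ is the least of the coefficients above. The sections of the $\xi_t-H$ cut out $\proj^k\times\prod\proj^{a_t-1}$, and these classes are negative on $R$. So this subvariety is $\Exc(R)$.

If $C_1,\dots,C_r$ give a basis modulo $R$, then the matrix $(\xi_t\cdot C_j)$ is invertible. After reordering, $\xi_t\cdot C_t\ge1$, so $\deg C_t\ge a_t+b_t=\deg\ell_t$. Therefore
$$\lambda(R)=\textstyle\sum(a_t+b_t-1)=n-k=\dim\Exc(R)+1-l(R).$$
This equals $(\rho_X-1)(i_X-1)$ exactly when $a_t+b_t=i_X$ for all $t$, which is the last assertion.\qed

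\bigskip
{\bf Proof of \ref{equal}.}\quad If $i_X+l(R)=\dim\Exc(R)+2$, then $(*)$ gives
$$i_X-1\le(\rho_X-1)(i_X-1)\le\lambda(R)\le i_X-1.$$
So both inequalities in $(*)$ are equalities, and $i_X=a_t+b_t\ge2$. This forces $\rho_X=2$. The description of $X$ and the converse follow from theorem \ref{main}.\qed

\bigskip
{\bf Proof of \ref{next}.}\quad Put $l=l(R)$, so that $n=i+l+s-1$. By (\ref{fl}), every component of a nontrivial fiber of $\f_R$ has dimension at least $l+s-1=n-i$.

\medskip
{\bf Case 1}\quad Some component $F$ has dimension greater than $n-i$.

\medskip
Since $F\ne X$ we have $i\ge2$, and
$$(\rho_X-1)(i-1)\le\lambda(F)\le\codim F\le i-1.$$
So $\rho_X=2$, and by proposition \ref{tower} there is a $\proj^{i-1}$-bundle $p:X\to Z$, with $\rho_Z=1$ and $k=\dim Z=\dim F=l+s$.

\medskip
{\bf Step 1}\quad $Z$ is $\proj^k$, or $\Q^k$ with $k\ge3$.

\medskip
By lemma \ref{sections}, the rational curves through a general point of $Z$ have degree at least $k$. If none has degree $k$, then $Z\simeq\proj^k$. Otherwise the minimal sections over such a curve have degree exactly $l$. All minimal sections lie in $R$, so the ratio $\deg\Gamma/\deg f$ does not depend on $f$; it is therefore $l/k$. As $\deg\Gamma\ge l$, we get $i_Z=k$. Now apply theorem \ref{known} (b), recalling that $\rho_Z=1$.

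We can thus use lemma \ref{kernel}, omitting the index $t$. We have $c_1(\K)=s$ if $Z=\Q^k$, and $c_1(\K)=s+1$ if $Z=\proj^k$.

\medskip
{\bf Step 2}\quad $\K$ is ample on every line.

\medskip
If not, some minimal section over a line is disjoint from $Y$. Let $V$ be a family of deformations of it. This family is unsplit, and its members are minimal sections over lines.

Take $x\in\loc(V)\setminus Y$, and let $\Phi$ be the fiber of $\f_R$ through $x$. By lemma \ref{kernel} (a), the components of $\Phi$ not contained in $Y$ have dimension at most $k-1$. By proposition \ref{unsplit} (a), $\dim\loc(V_x)\ge l+s-1=k-1$. Each component of $\loc(V_x)$ is a union of curves through $x$, so one of them is a component $G\not\subset Y$ of $\Phi$, of dimension $k-1$.

The same argument applies to a general point $y\in G$. Since $y$ lies on no other component of $\Phi$, it shows that $G$ is a union of curves of $V$ through $y$. Thus $\Delta=p(G)$ is a cone with vertex at its general point, that is, a linear space of dimension $k-1$. This is impossible in $\Q^k$ for $k\ge3$. So $Z=\proj^k$ and $\Delta$ is a hyperplane.

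By lemma \ref{kernel} (a), $G$ is given by a surjection $\E|_\Delta\to\Ol_\Delta$. As $G\not\subset Y$, this surjection is nonzero on $\K|_\Delta$, so $H^0(\K^*|_\Delta)\ne0$.

On the other hand, the cone of curves of $X$ is spanned by $R$ and by a line in a fiber of $p$, so $\E$ is nef. The kernel of a surjection from a nef bundle onto a trivial one is nef \cite[Proposition 1.15]{DPS}, so $\K(1)$ is ample. Its rank is at most $i-1\le l-1\le k-1$. By Le Potier's theorem \cite[Theorem 7.3.5]{La}, $H^{k-1}(K_Z\otimes\K(1))=0$, and dually $H^1(\K^*(-1))=0$. Also $H^0(\K^*)=0$, because $a=h^0(\E^*)$ and $H^1(\Ol_Z)=0$. Hence $H^0(\K^*|_\Delta)=0$, a contradiction.

\medskip
{\bf Step 3}\quad Conclusion of case 1.

\medskip
Since $Y\subset\Exc(R)$ we have $\rk\K\ge s$, and by step 2 we have $\rk\K\le c_1(\K)$. If $Z=\Q^k$, then $\K\simeq\Ol(1)^{\oplus s}$ by proposition \ref{uniform} (a).

Let $Z=\proj^k$. If $\rk\K=s+1$, then $\E\simeq\Ol^{\oplus a}\oplus\Ol(1)^{\oplus s+1}$ and $\Exc(R)$ has codimension $s+1$, which is false. So $\rk\K=s\ge1$, and $\K$ has type $(1,\dots,1,2)$ on every line. As $s<k$, it splits by proposition \ref{uniform} (b).

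For both bases $H^1(\K)=0$, so $\E\simeq\Ol^{\oplus i-s}\oplus\K$. Since $k=l+s\ge i+s$, we are in case a) or b).

\medskip
{\bf Case 2}\quad All nontrivial fibers have pure dimension $n-i=l+s-1$.

\medskip
Suppose that $s=0$. Then $l\ge2$, and $\f_R$ is a $\proj^{l-1}$-bundle over a Fano manifold $Z$ of dimension $i$. Formula (\ref{minsec}), applied to this bundle, gives $\deg f\ge i+\sum\alpha_j$ for every rational curve $f$ in $Z$. Hence $Z$ is $\Q^i$ or $\proj^i$.

Over $\Q^i$ the bundle is trivial on every line, so $X\simeq\Q^i\times\proj^{n-i}$. Over $\proj^i$ we have $\sum\alpha_j\le1$ on every line. This sum is constant, because it is determined modulo $l$ by the first Chern class. If it is $0$, then $X\simeq\proj^i\times\proj^{l-1}$, and $i_X=i$ forces $l=i$. If it is $1$, we apply proposition \ref{uniform} (c). Since $n=i+l-1\ge2i-1$, we are in case c).

If $s=1$, then $\f_R$ is a smooth blow-up by theorem \ref{known} (d), and $i+l=n$. Smooth blow-ups with $i_X+l(R)\ge n$ are those classified in \cite[Theorem 1.3]{AO}, so we are in case d).

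Finally let $s\ge2$. The fibers have codimension $i$, so $i\ge s\ge2$. If $\rho_X=2$ we are in case f). Otherwise $(*)$ gives $(\rho_X-1)(i-1)\le i$, so $\rho_X=3$, $i=2$, and both inequalities in $(*)$ are equalities. By theorem \ref{main}, $a_t=b_t=1$ for $t=1,2$ and $l=n-3\ge2$. This is case e).\qed

\begin{example}\label{ex}
Let $i\ge2$ and $n\ge3i-1$. Let $T$ be a smooth quadric hypersurface of a linear subspace $\Pi\simeq\proj^{n-i}$ of $\proj^n$. Let $X=Bl_T(\proj^n)$, with exceptional divisor $D$ and hyperplane class $H$. The nef cone is spanned by $H$ and $2H-D$, and
$$-K_X=(n+1-2i)H+i(2H-D).$$
The strict transforms of the lines of $\Pi$ span a ray $R$ of length $n+1-2i$, whose contraction maps $\Exc(R)\simeq\Pi$ to a point. We have $i_X=i$ and $i_X+l(R)=\dim\Exc(R)+1$, so this is an instance of case f). Neither contraction of $X$ is of fiber type.
\end{example}

\end{document}
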